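\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\force}[1]{F_\chi(#1)}
\newcommand{\decfor}[2]{\mbox{\normalfont\textsc{Force}}_{#1}(#2)}
\newcommand{\usat}{\mathrm{USAT}}
\newcommand{\cloUS}{\mathrm{P}^{\mathrm{US}}_{\mathrm{dtt}}}
\newcommand{\pnplog}{\mathrm{P}^{\mathrm{NP}[\log n]}}
\newcommand{\sitwo}{\Sigma_2^{\mathrm{P}}}

\title{The Exact Complexity of\\ the Forcing Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forcing chromatic number $\force G$ is the least number of vertices whose
colors can determine an optimal coloring of a graph $G$. For each fixed
$k\ge2$, Harary, Slany, and Verbitsky placed the problem of deciding whether
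$\force G\le k$ between the class US and its disjunctive truth-table closure
$\cloUS$. We close this gap: the problem is $\cloUS$-complete for every
$k\ge2$. This holds even for connected planar graphs of maximum degree 5 that
are given with a proper 3-coloring and satisfy $\force G\in\{k,k+1\}$. For
planar graphs of maximum degree 4 we prove coNP-hardness, which is the smallest
degree at which any hardness occurs. We also show that approximating
$\force G$ on $N$-vertex planar graphs within a factor $N^{1-\varepsilon}$ is
$\sitwo$-hard.

The forcing clique and domination numbers give $\cloUS$-complete problems for
every $k\ge1$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a graph with chromatic number $s=\chi(G)$. A set $D\subseteq V(G)$ is
{\em defining} for a proper $s$-coloring $c$ if no other proper $s$-coloring
agrees with $c$ on $D$. Here colorings that differ by a renaming of colors count
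as different. A set that is defining for at least one proper $s$-coloring is
{\em forcing}, and the {\em forcing chromatic number} $\force G$ is the size of
a smallest forcing set. Each integer $k\ge0$ gives a decision problem.

\smallskip

$\decfor\chi k$

{\it Input:} a graph $G$.

{\it Question:} is $\force G\le k$?

\smallskip

\noindent
For $k\le1$ it is solvable in polynomial time. For $k\ge2$, Harary, Slany, and
Verbitsky \cite{HSV} proved that it is hard for US, the class of problems
reducible to unique satisfiability, even on connected graphs. They also proved
that it belongs to $\cloUS$, the closure of US under disjunctive truth-table
reductions. These bounds do not match, since $\mathrm{US}\ne\cloUS$ unless the
polynomial hierarchy collapses \cite{CKR}. Under the promises that
$\chi(G)\le3$ and $\force G\le3$, the lower bound obtained in \cite{HSV} for
$\decfor\chi2$ is weaker still, namely coNP-hardness.

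Our main result is that the upper bound is the true complexity:
\begin{quote}
{\em For every $k\ge2$, the problem $\decfor\chi k$ is $\cloUS$-complete under
polynomial-time many-one reductions.}
\end{quote}
In particular, it is not in US unless the polynomial hierarchy collapses. The
reduction controls the value of $\force G$ exactly. For any prescribed
$2\le k<\ell$, it produces a 3-chromatic planar graph of maximum degree 5 with
$\force G=k$ on yes-instances and $\force G=\ell$ on no-instances
(Theorem~\ref{thm:main}). Taking $k=2$ and $\ell=3$ shows that the promise
problem of \cite{HSV} is as hard as the unrestricted one.

We next ask how far the degree can be lowered. Degree 3 is easy. At degree 4 a
yes-instance must be almost 4-regular, and the gadgets of the first reduction
are no longer available. A different construction shows that the problem is
still coNP-hard, even in the plane (Theorem~\ref{thm:four}). For every fixed
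$k\ge2$ we thus have the following picture, both for all graphs and for planar
graphs.

\begin{center}
\begin{tabular}{c|c}
bound on the degree & complexity of $\decfor\chi k$\\ \hline
at most 3 & polynomial time\\
4 & coNP-hard, in $\cloUS$\\
at least 5, or none & $\cloUS$-complete
\end{tabular}
\end{center}

\noindent
We do not determine the exact class for degree 4.

The completeness result bears on two questions in \cite[Section~9]{HSV}.
Question~4 asks whether recognition of uniquely colorable graphs, with
arbitrary chromatic number, reduces to $\decfor\chi2$. It does. Question~3 asks
whether $\decfor\chi k$ is NP-hard under deterministic many-one reductions. We
show that this is equivalent to $\mathrm{NP}\subseteq\cloUS$, and that under a
standard derandomization hypothesis the problem is even $\pnplog$-complete. We
do not settle Question~3 unconditionally.

The {\em forcing clique number} $F_\omega(G)$ is the least size of a vertex set
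contained in exactly one maximum clique. The {\em forcing domination number}
$F_\gamma(G)$ is defined likewise from minimum dominating sets. The problems
$\decfor\omega k$ and $\decfor\gamma k$ are also shown in \cite{HSV} to be
US-hard and in $\cloUS$. We prove that they are $\cloUS$-complete for all
$k\ge1$.

\subsection*{Overview of previous related work}

\paragraph{Defining sets of unbounded size.}
When $k$ is part of the input, deciding whether $\force G\le k$ is
$\sitwo$-complete, also for 3-chromatic graphs (Hatami and Maserrat
\cite{HMa}). Theorem~\ref{thm:sigma} strengthens this to hardness of
approximation on planar graphs of bounded degree. For other minimization
problems, $\sitwo$-hardness of approximation goes back to Umans \cite{Uma}.

\paragraph{Planar and unique colorability.}
Garey, Johnson, and Stockmeyer \cite{GJS} proved that 3-colorability is
NP-complete for planar graphs of maximum degree 4. Dailey \cite{Dai} extended
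this to 4-regular planar graphs and proved that unique colorability of general
graphs is hard. Barbanchon \cite{Bar} gave a parsimonious reduction from
satisfiability to planar 3-colorability. Our Lemma~\ref{lem:grid} is another
such reduction. What we need from it, beyond parsimony, is that all colors
depend linearly on the truth assignment. Our construction for degree 4 starts
from a theorem of Pilz \cite{Pil} on planar satisfiability.

\paragraph{The class US.}
The class was introduced by Blass and Gurevich \cite{BGu}. Valiant and Vazirani
\cite{VVa} related it to NP by a randomized reduction, which Klivans and van
Melkebeek \cite{KvM} derandomized under a circuit lower bound. Chang, Kadin, and
Rohatgi \cite{CKR} studied its behavior under disjunctions. Derandomizing a
one-sided reduction by means of a disjunction is a known device; see
\cite{HOg} for a recent general formulation.

\subsection*{Organization of the paper}

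Section~\ref{s:back} collects known facts. The main theorem and the
inapproximability result are proved in Section~\ref{s:lower}. Degrees 3 and 4
are treated in Section~\ref{s:four}, and cliques and dominating sets in
Section~\ref{s:omgg}. Section~\ref{s:cons} deals with the two questions of
\cite{HSV}, and Section~\ref{s:open} lists what remains open.

\section{Background}\label{s:back}

\subsection{Basics of complexity theory}

Unless stated otherwise, reductions are deterministic, polynomial-time, and
many-one. A problem is hard {\em under a promise} if the reductions output only
instances that satisfy the promise.

The set $\usat$ consists of the Boolean formulas with exactly one satisfying
assignment, and US is the class of languages reducible to it. Equivalently, a
language is in US if membership means that a polynomial-time nondeterministic
machine has exactly one accepting path. The class US contains coNP \cite{BGu}.
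It is closed under intersection, because a conjunction of formulas on disjoint
variables is in $\usat$ exactly when each of them is.

A language $L$ is in $\cloUS$ if a polynomial-time algorithm maps each word $w$
to a list of formulas so that $w\in L$ iff some formula on the list is in
$\usat$. Thus deciding whether a list contains a member of $\usat$ is
$\cloUS$-complete. We have $\cloUS\subseteq\pnplog$, where the latter class
allows polynomial time and $O(\log n)$ queries to SAT (see \cite{HSV}).

\begin{proposition}[{\cite[Section 8]{HSV}}]\label{prop:upper}
For $\pi\in\{\chi,\omega,\gamma\}$ and each fixed $k$, the problem
$\decfor\pi k$ is in $\cloUS$.
\end{proposition}

For $\chi$, one takes the disjunction, over all $s$ and all partial
$s$-colorings of at most $k$ vertices, of the US condition that $G$ is not
$(s-1)$-colorable and the partial coloring has exactly one proper extension.

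\subsection{Preliminary lemmas}

The colors of a 3-coloring will be the elements of the field $\Z_3$. The third
color on a triangle with colors $\alpha$ and $\beta$ is then $-\alpha-\beta$.

\begin{lemma}[Olson \cite{Ols}]\label{lem:olson}
Every sequence of $2d+1$ vectors in $\Z_3^d$ has a nonempty subsequence with
sum zero.
\end{lemma}

\begin{lemma}[cf.\ \cite{MNZ}]\label{lem:kempe}
If $G$ has $N$ vertices, $e$ edges, and chromatic number $s\ge2$, then
$\force G\ge N-e/(s-1)$.
\end{lemma}

\begin{proof}
Fix a proper $s$-coloring. The subgraphs induced by pairs of color classes have
$(s-1)N$ vertices and $e$ edges in total, and hence at least $(s-1)N-e$
components. A defining set meets each component, since otherwise we could swap
the two colors on it. Every vertex lies in $s-1$ components.
\end{proof}

\section{Complexity of $\force G$: A matching lower bound}\label{s:lower}

\begin{theorem}\label{thm:main}
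Given a list $\Phi_1,\ldots,\Phi_m$ of Boolean formulas of total length $n$ and
integers $2\le k<\ell$, one can construct, in time polynomial in $n$ and $\ell$,
a connected 3-chromatic planar graph $G$ of maximum degree 5, together with a
proper 3-coloring of it, such that
$$
\force G=
\begin{cases}
k&\text{if $\Phi_i\in\usat$ for some $i$},\\
\ell&\text{otherwise}.
\end{cases}
$$
The graph has at most $\ell\,p(n)$ vertices, for a fixed polynomial $p$.
\end{theorem}

Together with Proposition~\ref{prop:upper}, the case $\ell=k+1$ gives the
classification.

\begin{corollary}\label{cor:main}
For every $k\ge2$, the problem $\decfor\chi k$ is $\cloUS$-complete. It remains
so under the promises that $G$ is a connected 3-chromatic planar graph of
maximum degree 5 and that $\force G\in\{k,k+1\}$, even if a proper 3-coloring of
$G$ is supplied.
\end{corollary}

The plan is to make every color an affine function over $\Z_3$ of a truth
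assignment. Coloring $d+1$ vertices then imposes only $d$ linear equations on
the assignment, and Lemma~\ref{lem:olson} limits what these can determine.

A {\em system} has variables that take the values $\pm1\in\Z_3$. A
{\em literal} is a variable or its negative. A {\em constraint} has the form
$\lambda_1+\lambda_2+\lambda_3\ne0$ for literals $\lambda_i$, and says that the
three are not all equal. If $x$ is a solution, then so is $-x$. Our systems are
divided into {\em blocks}. At least two variables are {\em shared} by all
blocks, every other variable is {\em private} to one block, and every constraint
is assigned to a block that contains its variables.

\begin{lemma}\label{lem:grid}
Suppose that a system has $b$ blocks, each with at most $w$ variables and $w$
constraints. In polynomial time one can construct a connected planar graph $G$
of maximum degree 5 that has $O(bw^3)$ vertices and contains a triangle, and
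linear forms $\Lambda_v$, $v\in V(G)$, in the variables of the system, with the
following properties.
\begin{enumerate}
\item Put $c_{a,x}(v)=a+\Lambda_v(x)$. The map $(a,x)\mapsto c_{a,x}$, where
$a\in\Z_3$ and $x$ is a solution, is a bijection onto the proper 3-colorings
of $G$.
\item The forms include $0$, every variable, and every sum of two distinct
variables from a common block.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1: a plane graph $H$ with Properties 1 and 2.}
We stack rows of square cells, aligned on the left, treating the blocks one
after another. Let the current block have variables $u_1,\ldots,u_r$, of which
$u_1,\ldots,u_q$ are the shared ones, always listed in the same order. The block
contributes the following rows, each labeled by a literal:
\begin{itemize}
\item two rows of $q$ cells, labeled $u_1,-u_1$;
\item for each ordered pair $i\ne j$, four rows of $r$ cells, labeled
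$u_i,u_j,-u_j,-u_i$;
\item for each constraint, six rows of $r$ cells, labeled
$\lambda_1,\lambda_2,\lambda_3,-\lambda_1,-\lambda_2,-\lambda_3$.
\end{itemize}
The $i$-th cell in each of these rows is labeled $u_i$. The cells labeled by any
one variable form a contiguous vertical column, and the short rows keep the
private columns of different blocks apart.

The corners and sides of the cells are vertices and edges of $H$. Consider a
cell with corners $A,B,C,D$, listed counterclockwise from the lower left one,
and with label $u$. If its row is labeled $u$, add the diagonal $AC$. If its row
is labeled $-u$, add $BD$. Otherwise add two adjacent vertices $P,Q$ inside the
cell, joining $P$ to $A,B$ and $Q$ to $C,D$. Finally, for each constraint, add
an edge on the left of the diagram between the two border points that enclose
the rows $\lambda_1,\lambda_2,\lambda_3$. The graph $H$ is plane and
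2-connected.

For a proper coloring $c$ of a cell, put $\xi=c(B)-c(A)$ and $\eta=c(D)-c(A)$.
Both are $\pm1$. In all three cases
\begin{equation}\label{eq:cell}
c(C)=c(A)+\xi+\eta .
\end{equation}
Indeed, the diagonal $AC$ forces $\eta=\xi$ and $c(C)=c(A)-\xi$. The diagonal
$BD$ forces $\eta=-\xi$ and $c(C)=c(A)$. In the third case the triangles $ABP$
and $DCQ$ are joined by a matching. Their colorings therefore differ by a
permutation of $\Z_3$ without fixed points, which is a translation. Conversely,
any $c(A)$ and any $\xi,\eta=\pm1$, subject to $\eta=\xi$ in the first case and
$\eta=-\xi$ in the second, come from exactly one proper coloring of the cell.

By \eqref{eq:cell}, in a proper coloring of $H$ all horizontal edges in the
column of $u$ have the same color difference, which we take as the value of $u$.
Likewise all vertical edges in a row have the same difference. The one diagonal
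in the row makes this difference equal to the value of the row label.

For the grid point $v=(i,j)$, let $\Lambda_v$ be the sum of the labels of the
lowest $j$ rows and of the first $i$ cells in a row containing $v$. For the
inner vertices of a cell put $\Lambda_P=-\Lambda_A-\Lambda_B$ and
$\Lambda_Q=-\Lambda_C-\Lambda_D$. We have shown that the colorings that are
proper on all cells are exactly the $c_{a,x}$ with $a\in\Z_3$ and $x$ a
$\pm1$-vector, and that they determine $a$ and $x$. The edges on the left are
properly colored exactly when $x$ is a solution. This gives Property~1. The
labels in each group of two, four, or six rows sum to zero, so the forms
required by Property~2 occur on the left border.

\smallskip
{\it Step 2: reducing the degree.}
The graph $G$ has a vertex $(v,f)$ for each incident pair of a vertex $v$ and a
face $f$ of $H$. Let $uv$ be an edge of $H$, with the face $f$ on the left and
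$f'$ on the right as we go from $u$ to $v$. Replace it by vertices
$w_0,\ldots,w_7$, where $w_i$ and $w_j$ are adjacent if $1\le|i-j|\le2$, the
vertices $w_2,\ldots,w_5$ are new, and
$$
w_0=(u,f),\qquad w_1=(v,f),\qquad w_6=(u,f'),\qquad w_7=(v,f').
$$
To draw $G$ in the plane, shrink every face slightly and lay this strip of
triangles across the old edge, with the even vertices near $u$ and the odd ones
near $v$.

Traverse the boundary of any face with the face on the left. In the strip of
each boundary edge, the copy of its tail has degree 2 and the copy of its head
has degree 3. Hence each $(v,f)$ has degree 5. The new vertices have degree 4.

A strip is properly colored exactly when $w_0,w_1,w_2$ have distinct colors and
the colors repeat with period 3. So all copies of a vertex of $H$ receive one
color, and the proper 3-colorings of $G$ correspond bijectively to those of $H$.
Assign to $w_i$ the form $\Lambda_u$, $\Lambda_v$, or $-\Lambda_u-\Lambda_v$
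according as $i\equiv0$, $1$, or $2\pmod 3$. Both properties are preserved, and
$G$ has $6|E(H)|=O(bw^3)$ vertices.
\end{proof}

\begin{lemma}\label{lem:cube}
In the setting of Lemma~\ref{lem:grid}, let $x$ be a solution, and let
$\delta_1,\ldots,\delta_{2d}$, where $d\ge0$, be nonzero vectors whose supports
are pairwise disjoint and do not cover all the variables. Suppose that
$x+\sum_{i\in I}\delta_i$ is a solution for every $I\subseteq\{1,\ldots,2d\}$.
Then every defining set for $c_{a,x}$ has at least $d+2$ vertices.
\end{lemma}

\begin{proof}
Take any vertices $v_0,\ldots,v_d$ and consider the linear map
$$
L(y)=\bigl(\Lambda_{v_j}(y)-\Lambda_{v_0}(y)\bigr)_{j=1}^d\in\Z_3^d .
$$
Apply Lemma~\ref{lem:olson} to $L(\delta_1),\ldots,L(\delta_{2d}),-L(x)$. One
possibility is that $\sum_{i\in I}L(\delta_i)=0$ for a nonempty $I$. Then put
$x'=x+\sum_{i\in I}\delta_i$. The other is that $\sum_{i\in I}L(\delta_i)=L(x)$
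for some $I$. Then put $x'=-(x+\sum_{i\in I}\delta_i)$, which differs from $x$
at an uncovered variable and satisfies $L(x')=-2L(x)=L(x)$.

In both cases $x'\ne x$ is a solution with $L(x')=L(x)$. Choose $a'$ so that
$c_{a',x'}$ agrees with $c_{a,x}$ at $v_0$. These two distinct colorings then
agree at all of $v_0,\ldots,v_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that all $\Phi_i$ have the same variables $y_1,\ldots,y_r$, with
$r\ge1$: requiring the missing variables to be false does not change the number
of satisfying assignments. Add to the list a formula $\Phi_0$ saying that
$y_2,\ldots,y_r$ are false. It has two satisfying assignments, which differ at
$y_1$. Let $\Theta(s_0,\ldots,s_m,y)$ be a circuit, made of binary conjunctions
and negations, that accepts iff exactly one $s_i$ is true and $y$ satisfies the
corresponding $\Phi_i$.

The shared variables of our system are $z,s_0,\ldots,s_m$. Regard a literal as
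true if it equals $z$. A {\em copy of $\Theta$} has private variables for the
inputs $y$ and for the conjunctions. A conjunction $g=\lambda\wedge\mu$ is
expressed by
$$
-g+\lambda-z\ne0,\qquad -g+\mu-z\ne0,\qquad g-\lambda-\mu\ne0 .
$$
The first two constraints say that $g$ implies $\lambda$ and $\mu$. Given these,
the third says that $\lambda\wedge\mu$ implies $g$. The constraint $o-z-z\ne0$
makes the output literal $o$ true.

Take $\ell-k$ {\em working} blocks, each consisting of two copies of $\Theta$.
Take also $k-2$ {\em idle} blocks, each with two private variables and no
constraints. A solution amounts to a choice of
\begin{itemize}
\item the value of $z$ and an index $i\in\{0,\ldots,m\}$;
\item a satisfying assignment of $\Phi_i$ in each of the $2(\ell-k)$ copies,
independently;
\item the values of the $2(k-2)$ idle variables.
\end{itemize}
Let $G$ be the graph given by Lemma~\ref{lem:grid}. Choosing $i=0$ yields a
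proper 3-coloring, so $\chi(G)=3$. There are $\ell-2$ blocks, which gives the
bound on the size.

For upper bounds on $\force G$ we always give color 0 to a vertex with form $0$,
which forces $a=0$. To {\em fix} a pair of variables $u,u'$ from a common block,
we give color 2 to a vertex with form $u+u'$. This forces $u=u'=1$.

\smallskip
{\it Case 1: $\Phi_i\in\usat$ for some $i$.}
Fix the pair $z,s_i$ and the private pair of every idle block. Exactly one
solution remains, so $\force G\le1+1+(k-2)=k$. Conversely, in any solution the
$2(k-2)$ idle variables can be negated independently. Lemma~\ref{lem:cube} gives
$\force G\ge k$.

\smallskip
{\it Case 2: no $\Phi_i$ is in $\usat$.}
Consider any solution. The formula $\Phi_i$ that it selects has at least two
satisfying assignments. So each copy of $\Theta$ can be switched to another
assignment by changing only its own private variables. Together with the idle
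variables, this gives $2(\ell-k)+2(k-2)=2(\ell-2)$ independent changes, none of
which involves $z$. Lemma~\ref{lem:cube} gives $\force G\ge\ell$.

Conversely, fix the pair $z,s_0$, the private pair of every idle block, and the
two copies of $y_1$ in every working block. Exactly one solution remains, so
$\force G\le1+1+(k-2)+(\ell-k)=\ell$.
\end{proof}

The same construction applies when the threshold is allowed to grow.

\begin{theorem}\label{thm:sigma}
Let $0<\varepsilon<1/2$. For $N$-vertex connected 3-chromatic planar graphs of
maximum degree 5, it is
\begin{enumerate}
\item $\cloUS$-hard to distinguish $\force G=2$ from
$\force G\ge N^{1-\varepsilon}$;
\item $\sitwo$-hard to distinguish $\force G\le N^\varepsilon$ from
$\force G\ge N^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For Item 1, use Theorem~\ref{thm:main} with $k=2$ and
$\ell=(p(n)+2)^{\lceil1/\varepsilon\rceil}$. Then $N\le\ell^{1+\varepsilon}$, and
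so $\ell\ge N^{1-\varepsilon}$.

For Item 2, start from a sentence $\exists s\,\forall y\,\neg\Phi(s,y)$ with
$s=(s_1,\ldots,s_m)$. As in \cite{HMa}, we add one default solution. Let
$\Theta(s,y,y_0)$ accept iff either $y_0$ and $\Phi(s,y)$ are true, or $y_0$ and
all of $y$ are false. For each $s$, the circuit accepts some $(y,y_0)$, and it
accepts exactly one iff $\forall y\,\neg\Phi(s,y)$. Build $G$ from $\ell-2$
working blocks for this $\Theta$, with $z$ and $s$ shared.

If the sentence is true, the vertices with forms $0,z,s_1,\ldots,s_m$ make up a
forcing set, so $\force G\le m+2$. If it is false, every copy can be changed in
every solution, and $\force G\ge\ell$ by Lemma~\ref{lem:cube}. We have
$\ell\le N\le\ell q$, where $q$ is polynomial in the input length and does not
depend on $\ell$. It remains to take $\ell=(q+m+2)^{\lceil1/\varepsilon\rceil}$.
\end{proof}

\section{Hardness of $\decfor\chi k$: Smaller degrees}\label{s:four}

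\begin{theorem}\label{thm:four}
Let $k\ge2$.
\begin{enumerate}
\item For graphs of maximum degree at most 3, $\decfor\chi k$ is solvable in
polynomial time.
\item For connected 3-chromatic planar graphs of maximum degree 4,
$\decfor\chi k$ is coNP-hard, even if a proper 3-coloring is supplied. Moreover,
for every $\varepsilon>0$ it is coNP-hard to distinguish such graphs that are
uniquely 3-colorable, and so have $\force G=2$, from those with $N$ vertices and
$\force G\ge N^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

Item 1 is immediate. If $\chi(G)\le2$, then $\force G$ is 0 for an edgeless
graph and is the number of components otherwise. If $\chi(G)\ge3$, then
$\force G\ge N/4$ by Lemma~\ref{lem:kempe}, so only graphs with at most $4k$
vertices need to be examined.

For Item 2 we start with a uniquely colorable strip of triangles. We relax some
of its edges so that further colorings appear exactly when a given formula is
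satisfiable.

\subsection{Strips with gates}

A {\em strip} has vertices $v_1,v_2,\ldots$, with $v_i$ adjacent to $v_j$ if
$1\le|i-j|\le2$. Draw it as a thin horizontal band of triangles, with the even
vertices on one border and the odd ones on the other. The vertex $v_i$ has
{\em class} $i\bmod3$ and lies on {\em side} $i\bmod2$. Classes, types, and
colors are always read modulo 3, and sides modulo 2.

Some border edges $v_{t-1}v_{t+1}$ are designated as {\em gates}. The
{\em type} of such a gate is $t\bmod3$. Each gate is joined by a semicircle,
drawn outside the strip, to a vertex on the same side, called its {\em key}. All
gates and keys are at separate places along the strip. Each semicircle is
declared to be either a {\em link} or a {\em lead}. No two links cross and no
two leads cross, but a lead may cross a link. The {\em controls} of a gate are
its key and, if its semicircle is a lead, the keys of all links that this lead
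crosses.

A 3-coloring of the strip is {\em admissible} if every monochromatic edge is a
gate whose ends have the color of one of its controls. We say that a
monochromatic gate is {\em used}.

\begin{lemma}\label{lem:gates}
From a strip with gates one can construct in polynomial time a connected planar
graph $G$ of maximum degree at most 4, consisting of {\em copies} of the strip
vertices and of {\em inner vertices} of the gates, with the following
properties.
\begin{enumerate}
\item In a proper 3-coloring of $G$, all copies of a strip vertex have the same
color, and the resulting coloring of the strip is admissible.
\item Every admissible coloring $c$ extends to a proper coloring of $G$, and the
inner vertices of different gates are colored independently. For a gate
$v_{t-1}v_{t+1}$, the extension is unique if no control has color $c(v_{t-1})$.
There are at least two extensions if the gate is used.
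\end{enumerate}
The size of $G$ is linear in the length of the strip plus the total number of
controls of all gates.
\end{lemma}

\begin{proof}
Stretch each $v_i$ into a short curve along its border, called its {\em track}.
Attach the edges to $v_{i-2},v_{i-1}$ at one end of the track and the edges to
$v_{i+1},v_{i+2}$ at the other. For each link, pull a narrow loop of the key's
track along the link until its tip just crosses the gate. For each lead, pull a
narrow loop of the gate edge along the lead until its tip just crosses the key's
track. In the resulting drawing, tracks do not cross tracks and edges do not
cross edges. Each gate crosses exactly the tracks of its controls, each at most
four times, and other edges cross nothing.

At each crossing, cut the track and subdivide the edge by two adjacent inner
vertices $P,P'$, one on either side of the track. Join both $P$ and $P'$ to both
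cut ends. Then contract each piece of a track to a single vertex, a copy of the
original one. The graph $G$ so obtained is plane and connected. Inner vertices
have degree 4. A copy has at most two edges from each end of its piece.

Consecutive copies on a track are both adjacent to $P$ and $P'$. So in a proper
coloring all copies of a vertex have one color $\beta$, and $P,P'$ have the two
other colors. Follow a gate from $v_{t-1}$ to $v_{t+1}$, naming the inner
vertices so that $P$ precedes $P'$. Let $\alpha$ be the color of the vertex just
before $P$. If $\alpha\ne\beta$, then $P$ gets the third color and $P'$ gets
$\alpha$. If $\alpha=\beta$, then $P'$ can get either color other than $\beta$.
The only remaining requirement is that the last $P'$ be colored differently from
$v_{t+1}$.

If no control has color $c(v_{t-1})$, this color is passed along unchanged.
There is then one extension if $c(v_{t-1})\ne c(v_{t+1})$, and none otherwise.
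If some control has color $c(v_{t-1})$, we reach a crossing with a choice. By
avoiding the color $c(v_{t+1})$ at $P'$ there and at every later choice, we
obtain an extension. If the gate is used, both options at the first choice avoid
this color.
\end{proof}

In an admissible coloring $c$, the difference $c(v_{i+1})-c(v_i)$ is $\pm1$, and
it changes sign exactly at the used gates. So between used gates we have
$c(v_i)=\sigma(i\bmod3)$ for a permutation $\sigma$ of $\Z_3$, which we call the
current {\em frame}. Let $\tau_j(u)=2j-u$ be the transposition fixing $j$.
Admissibility can be restated as follows.
\begin{quote}
A gate of type $j$, reached in frame $\sigma$, may be used only if one of its
controls has color $\sigma(j-1)$. Using it changes the frame to $\sigma\tau_j$.
\end{quote}

\subsection{Encoding a formula}

An instance of {\sc Linked Planar 3-SAT} is a CNF formula $\Phi$ with at most
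three literals per clause, together with a cycle that passes first through all
variables and then through all clauses. The union of this cycle and the
variable--clause incidence graph is required to be planar. Pilz \cite{Pil}
proved that satisfiability of such instances is NP-complete.

Let $x_0,\ldots,x_{n-1},C_0,\ldots,C_{m-1}$ be the variables and clauses in
their order on the cycle. Cutting the cycle open, we place them on a line and
draw the incidence edges as noncrossing semicircles on its sides 0 and 1.

Put $M=6(n+m)+3$. A {\em module} is a stretch of strip consisting of a
{\em prefix} followed by {\em stages} $0,\ldots,M$. It begins and ends with
three vertices that are neither keys nor ends of gates. Stage $j$ starts with a
gate on side $j$, its {\em entry}, and has some further gates, its {\em exits}.
All gates of stage $j$ have type $j$.

For $j<M$, the entry of stage $j$ has a link. Its key $p_j$ has class $j$ and is
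placed just after the entry of stage $j+1$, before any other gate or key of that
stage. Consecutive links lie on opposite sides, so no two links cross. Every
other gate has a lead to an earlier key, as follows.

\begin{itemize}
\item {\em Copy stages} are those with $j=6i+1,\,6i+2,\,6i+3$ and $i<n$. They
have two exits on side $j$, whose keys lie between the two exits of stage $j-1$.
The key of the first exit has class $j+1$ and that of the second has class $j$.

\item {\em Clause stages} are those with $j=6(n+q)+1$ and $q<m$. Such a stage
has one exit for each literal of $C_q$, on the side of the corresponding
incidence edge. If the literal involves $x_i$, the key lies between the exits of
stage $6i$ when this side is 1, and between the exits of stage $6i+3$ when it is
0. The key has class 2 for the literal $x_i$ and class 1 for $\neg x_i$.

\item {\em Free stages} are all the other stages $j<M$. They have two exits on
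side $j$. Both keys have class $j+1$ and lie after the last exit of stage $j-1$,
or in the prefix if $j=0$.

\item {\em Stage $M$} has one exit, on side 1 like its entry. The key of the
entry lies between the entry and the first exit of stage 0. The key of the exit
lies in the prefix. Both keys have class 1.
\end{itemize}

We order these objects so that no two leads cross. The two leads of a copy or
free stage are nested, and the keys of a copy stage are placed after all keys of
clause stages that lie between the same two exits. Then such a pair of leads
encloses no end of any other lead on its side. The leads of the clause stages
are ordered like the incidence edges. The two leads of stage $M$ are nested and
enclose all other leads on side 1. Since every combination of residues modulo 2
and 3 recurs with period 6, the module can be given length $O(n+m)$.

A key of a lead that lies in stage $h$ is on side $h+1$ and comes after
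$p_{h-1}$ if $h>0$. Hence it lies under no link. Neither do the gates of stage
$M$. An exit of stage $j<M$ can lie only under the link of stage $j$. This
determines the controls:
\begin{itemize}
\item the entry of stage $j<M$ is controlled only by $p_j$;
\item an exit of stage $j<M$ is controlled by its key and possibly by $p_j$;
\item the gates of stage $M$ are controlled only by their keys.
\end{itemize}
Note that
\begin{equation}\label{eq:class}
\text{no control of a gate of type $j$ has class $j-1$.}
\end{equation}

\begin{lemma}\label{lem:module}
If some admissible coloring of the module uses a gate, then $\Phi$ is
satisfiable. Conversely, if $\Phi$ is satisfiable, then for every frame $\sigma$
there is an admissible coloring of the module that uses a gate and both starts
and ends in frame $\sigma$.
\end{lemma}

\begin{proof}
By renaming colors, we may assume that the initial frame is the identity. We
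need two observations.

(A) Suppose that stage $j<M$ starts in the identity frame and that $e$ of its
gates are used. Let $f=1$ if the next entry is used, and $f=0$ otherwise. Then
$p_j$ has color $\tau_j^e\tau_{j+1}^f(j)$. Since $\tau_j(j)=j$,
$\tau_{j+1}(j)=j-1$, and $\tau_j(j-1)=j+1$, this color is $j-1$ iff $e$ is even
and $f=1$. In other words, $p_j$ has color $j-1$ iff stage $j+1$ starts in the
identity frame and its entry is used.

(B) Suppose that a stage $h$ with two exits starts in the identity frame and
uses its entry and exactly one exit. Call the stage {\em true} if this is the
first exit, and {\em false} otherwise. Between the exits, the frame is the
identity for a true stage and $\tau_h$ for a false one. If $j\equiv h+1\pmod3$,
then $\tau_h$ swaps $j$ and $j+1$. So a key of class $j+1$ between the exits has
color $j+1$ iff the stage is true, and a key of class $j$ has color $j+1$ iff
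the stage is false.

\smallskip
Suppose now that an admissible coloring uses a gate, and let the first used gate
be in stage $j$. It needs a control of color $j-1$. Keys of leads precede their
gates, so by \eqref{eq:class} this control is not the key of a lead. Hence $j<M$
and $p_j$ has color $j-1$. By (A), the entry of stage $j+1$ is used in the
identity frame. If $j+1<M$, its only control $p_{j+1}$ must have color $j$, and
(A) applies again. Continuing, we find that the entry of stage $M$ is used in
the identity frame.

The key of this entry must then have color $M-1\equiv2$, although its class is
1. The only gate before this key is the entry of stage 0, which is therefore
used. Thus the argument above applies from $j=0$ on. Every stage starts in the
identity frame, every entry is used, and every $p_j$ has color $j-1$.

It follows that each stage $j<M$ uses an odd number of exits, and so exactly one
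if it has two. The first used exit is reached in frame $\tau_j$ and needs a
control of color $\tau_j(j-1)=j+1$. This is not $p_j$, so it is the key of that
exit. By (B), the stages $6i,\ldots,6i+3$ are all true or all false. Give $x_i$
their common value. By (B) again, the first used exit of each clause stage
corresponds to a true literal. Hence $\Phi$ is satisfied.

\smallskip
Conversely, take a satisfying assignment. Use every entry and one exit in each
stage. In stages $6i,\ldots,6i+3$, for $i<n$, use the first exit if $x_i$ is
true and the second otherwise. In a clause stage use the exit of a true literal.
Elsewhere use any exit. Every stage then starts and ends in the identity frame.

The entries of the stages $j<M$ may be used by (A). The entry of stage $M$ may
be used because its key has color $\tau_0(1)=2$. The chosen exits of copy and
clause stages may be used by (B). For the other exits, the key has class $j+1$
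and lies where the frame is the identity, so it has the required color $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}, Item 2]
Form a strip from $\ell$ consecutive modules, each starting at an index
congruent to 1 modulo 6, and apply Lemma~\ref{lem:gates}. The graph $G$ contains
a triangle and has $O(\ell(n+m))$ vertices. The coloring $c(v_i)=i\bmod3$ is
admissible, and by \eqref{eq:class} it has a unique extension to $G$.

If $\Phi$ is unsatisfiable, no admissible coloring uses a gate. Then $G$ is
uniquely 3-colorable. Two adjacent vertices form a forcing set, and one vertex
cannot, since the two other colors can be swapped. So $\force G=2$.

Suppose that $\Phi$ is satisfiable. Take any proper 3-coloring of $G$ and any
module. If a gate of the module is used, its inner vertices can be recolored by
Lemma~\ref{lem:gates}. If not, the frame is constant along the module, and we
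can substitute the coloring of Lemma~\ref{lem:module} with this frame. In both
cases we obtain another proper coloring, changing only copies and inner vertices
that belong to the module. Hence every defining set meets all $\ell$ modules,
and $\force G\ge\ell$.

Taking $\ell=k+1$ proves the first claim. Taking $\ell$ to be a sufficiently
large fixed power of $n+m$ proves the second.
\end{proof}

\section{Hardness of $\decfor\omega k$ and $\decfor\gamma k$}\label{s:omgg}

\begin{theorem}
For $\pi\in\{\omega,\gamma\}$ and every $k\ge1$, the problem $\decfor\pi k$ is
$\cloUS$-complete.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, only hardness needs proof. Given
$\Phi_1,\ldots,\Phi_m$, take $k+1$ copies of the circuit $\Theta$ from the proof
of Theorem~\ref{thm:main}, sharing the inputs $s_0,\ldots,s_m$. Express their
acceptance by a formula $\Psi$ with at most three literals per clause, using a
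new variable for each conjunction. Add the clause $u\vee\neg u$ for every
variable $u$. The formula $\Psi$ is satisfiable, and each clause involves
private variables of at most one copy. We apply two standard encodings.

For $\omega$, the vertices are the pairs consisting of a clause and a satisfying
assignment to its variables. Two pairs are adjacent if their clauses differ and
their assignments are consistent. A clique has at most one vertex per clause, so
the maximum cliques correspond bijectively to the satisfying assignments of
$\Psi$.

For $\gamma$, take two adjacent vertices $u,\neg u$ for each variable, and two
more vertices adjacent to just these two. Add a vertex for each clause, adjacent
to its literals. A dominating set contains, for each variable, one of its
literals or both of its extra vertices. So the minimum dominating sets are
exactly the sets of true literals of the satisfying assignments of $\Psi$.

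If $\Phi_i\in\usat$, then in either graph the vertex asserting that $s_i$ is
true lies in exactly one optimal set. Thus $F_\pi\le1$. If no $\Phi_i$ is in
$\usat$, take any $k$ or fewer vertices of an optimal set. They involve private
variables of at most $k$ copies. Changing the assignment in a remaining copy
gives another optimal set that contains them. Thus $F_\pi>k$.
\end{proof}

\section{Consequences of completeness}\label{s:cons}

Let UCOL be the set of graphs $G$ that have exactly one partition into $\chi(G)$
independent sets. The following answers Question~4 of \cite{HSV}.

\begin{corollary}
{\rm UCOL} reduces to $\decfor\chi2$.
\end{corollary}

\begin{proof}
Let $G$ have $N$ vertices. For $s<\chi(G)$, there is no partition of $V(G)$ into
at most $s$ independent sets. For $\chi(G)<s\le N$ there are at least two, since
a class of an optimal partition can be split. So $G\in\mathrm{UCOL}$ iff for
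some $s\le N$ there is exactly one partition into at most $s$ independent sets.
For each $s$ this is a US condition. Hence $\mathrm{UCOL}\in\cloUS$, and
Corollary~\ref{cor:main} applies.
\end{proof}

For Question~3 we combine Theorem~\ref{thm:main} with known isolation
arguments.

\begin{corollary}\label{cor:theta}
Let $k\ge2$.
\begin{enumerate}
\item $\decfor\chi k$ is $\pnplog$-hard under randomized many-one reductions
that never err on no-instances and err with probability at most $2^{-n}$ on
yes-instances of length $n$.
\item The following are equivalent: $\decfor\chi k$ is NP-hard;
$\mathrm{NP}\subseteq\cloUS$; $\decfor\chi k$ is $\pnplog$-complete.
\item The statements in Item 2 hold if, for some $\varepsilon>0$, a language in
$\mathrm{DTIME}(2^{O(n)})$ requires circuits with SAT gates of size
$2^{\varepsilon n}$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L\in\pnplog$. On input $w$, enumerate the polynomially many sequences of
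oracle answers that lead to acceptance. For each sequence, let $A$ be the
conjunction of the queries answered ``yes'', written on disjoint variables. Let
$B$ be a formula that is in $\usat$ iff all queries answered ``no'' are
unsatisfiable; it can be computed because $\mathrm{coNP}\subseteq\mathrm{US}$.
Then $w\in L$ iff, for some sequence, $A$ is satisfiable and $B\in\usat$.

Suppose that we can turn $A$ into a list $A_1,\ldots,A_r$ that contains a member
of $\usat$ iff $A$ is satisfiable. Then $w\in L$ iff one of the conjunctions
$A_i\wedge B$, again on disjoint variables, is in $\usat$.
Theorem~\ref{thm:main} converts this condition into an instance of
$\decfor\chi k$.

The Valiant--Vazirani transformation \cite{VVa} preserves unsatisfiability and
maps a satisfiable $A$ into $\usat$ with probability $\Omega(1/|A|)$.
Polynomially many independent runs give the list with the error required in
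Item~1.

If $\mathrm{NP}\subseteq\cloUS$, the list can be computed deterministically, so
$\decfor\chi k$ is $\pnplog$-complete. The other implications in Item~2 follow
from Proposition~\ref{prop:upper} and $\mathrm{NP}\subseteq\pnplog$.

Under the hypothesis of Item~3, for every constant $d$ there is a
polynomial-time generator with seed length $O(\log n)$ that fools circuits of
size $n^d$ with SAT gates to within $n^{-d}$ \cite{KvM}. Success of the
Valiant--Vazirani transformation is tested by such a circuit. As in \cite{KvM},
running the transformation on all outputs of the generator gives the list
deterministically.
\end{proof}

\section{Concluding discussion and open questions}\label{s:open}

\paragraph{1.}
Is $\decfor\chi k$ complete for $\cloUS$ on graphs of maximum degree 4? We have
proved only coNP-hardness. By Lemma~\ref{lem:kempe}, a 3-chromatic yes-instance
has at least $2N-2k$ edges, so all but $4k$ of its vertices have degree 4. In
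our reduction every used gate leaves a free choice. The forced coloring is
therefore always the one known in advance, and it cannot encode an unknown
satisfying assignment.

\paragraph{2.}
Can the hypothesis in Item~3 of Corollary~\ref{cor:theta} be removed? By Item~2
this is now a question about complexity classes alone, with the same answer for
every $k\ge2$. As observed in \cite{HSV}, a positive answer would give
$\mathrm{NP}\subseteq\mathrm{C}_{=}\mathrm{P}$.

\paragraph{3.}
The case $k=0$ for $\omega$ and $\gamma$ asks whether a graph has a unique
maximum clique or a unique minimum dominating set. Are these problems
$\cloUS$-complete? Our argument needs one vertex to select a formula from the
list.

\end{document}
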